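\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathrm i}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complex dimensions of parabolic orbits]{Complex dimensions of parabolic orbits:\\ non-vanishing, rigidity and sharp languidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

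\begin{abstract}
Marde\v si\'c, Radunovi\'c and Resman proved that the distance zeta function of an orbit of a parabolic germ is meromorphic in $\C$, with poles contained in an explicit progression. We study which of these candidates are really poles. We prove that every parabolic orbit has infinitely many complex dimensions, all simple except possibly $0$.

If the germ does not embed in a holomorphic flow, the complex dimensions have density one in a progression determined by the symmetries of the germ. The residues on any subset of positive upper density then determine the germ itself, up to two possibilities. Both statements fail for embeddable germs, and density one cannot be replaced by ``all but finitely many''.

We also find the optimal languidity exponent for every screen to the left of the origin, and prove the conjecture of the same authors on the complex dimensions of shifted $a$-strings.
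\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question behind this paper is: \emph{which complex dimensions does a parabolic orbit actually have?}

By a \emph{parabolic germ} we mean a real analytic germ
\begin{equation}\label{eq:f}
f(x)=x-ax^{k+1}+o(x^{k+1}),\qquad a>0,\ k\in\N.
\end{equation}
It is formally conjugate to the time-one map of $-\frac{x^{k+1}}{1-\rho x^k}\frac{d}{dx}$ for a unique $\rho\in\R$. We call $f$ \emph{embeddable} if it is the time-one map of a vector field holomorphic at $0$. Let $x_n=f^{\circ n}(x_0)$ be an orbit decreasing to $0$, and let $\ell_n=x_n-x_{n+1}$ be its gaps. The \emph{geometric} and the \emph{distance zeta function} of the orbit \cite{LvF,LRZ} are
\begin{equation}\label{eq:zeta}
Z_f(s)=\sum_{n\ge0}\ell_n^s,\qquad
\zeta_f(s)=\int_0^{x_0}\operatorname{dist}\big(x,\{x_n\}_n\big)^{s-1}\,dx=\frac{2^{1-s}}{s}Z_f(s).
\end{equation}
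They converge for $\re s>D$, where $D=\frac k{k+1}$ is the box dimension of the orbit. The poles of the continuation of $\zeta_f$ are the \emph{complex dimensions}. Away from $0$ they are the poles of $Z_f$.

Resman \cite{Re1} read the formal class $(k,\rho)$ from the $\varepsilon$-neighborhoods of an orbit. The main theorem of Marde\v si\'c, Radunovi\'c and Resman \cite[Theorem B]{MRR} states that $\zeta_f$ is meromorphic in $\C$, that it grows at most polynomially in vertical strips, and that its poles lie among the points
\[
s_m=\frac{k-m}{k+1},\qquad m\in\N_0.
\]
The bound given there on the order of $s_m$ grows linearly with $m$. Apart from leading terms, the coefficients of the principal parts are not shown to be non-zero, so the theorem does not decide whether the set of complex dimensions is infinite. This set is determined in \cite{MRR} for the germ $x/(1+x)$, and a conjecture is made for the other model germs with $\rho=0$. Later, Klime\v s, Marde\v si\'c, Radunovi\'c and Resman \cite{KMRR} read the analytic class of $f$ from an orbit. To do so they replaced the zeta function by a theta function, with a different kernel.

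Here we return to the zeta function. Its residues turn out to be the coefficients of the derivative of a formal Fatou coordinate, written in a chart introduced in \cite[\S1.2]{KMRR}. This is the easy step. The main work is to prove that these coefficients do not vanish. We use one argument, based on monodromy, to show that infinitely many of them are non-zero for every germ. A second argument, based on the Stokes phenomenon, shows that for a non-embeddable germ almost every cancellation is caused by a symmetry.

\begin{remark}[About notation]
We put $p=1/D=\frac{k+1}k$ and write $\mu_n$ for the group of $n$-th roots of unity. The density and the upper density of a subset of an arithmetic progression are always natural densities relative to that progression. Our $s_m$ is called $\omega_{m+1}$ in \cite{MRR}.
\end{remark}

\section{Main results}

Let
\begin{equation}\label{eq:F}
\phi(x)=\big(x-f(x)\big)^{\frac1{k+1}}=a^{\frac1{k+1}}x+\cdots,\qquad F=\phi\circ f\circ\phi^{-1}.
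\end{equation}
Thus $F$ maps $\ell_n^{1/(k+1)}$ to $\ell_{n+1}^{1/(k+1)}$ for large $n$. Let
\begin{equation}\label{eq:T}
\widehat T(w)=\rho\log w+\sum_{n\ge-k}c_nw^n,\qquad c_0=0,\qquad c_{-k}=b:=\tfrac1k\,a^{-\frac1{k+1}},
\end{equation}
be its formal Fatou coordinate, defined by $\widehat T\circ F=\widehat T+1$.

\begin{thmA}[Orders, residues and languidity]
Let $f$ be a parabolic germ.
\begin{enumerate}
\item The function $Z_f$ is meromorphic in $\C$. Its poles are simple and lie among the $s_m$. The residues $R_m=\Res(Z_f,s_m)$ do not depend on $x_0$, and
\begin{equation}\label{eq:R}
\sum_{m\ge0}R_mw^m=\cR_f(w):=-\frac{w^{k+1}}{k+1}\,\widehat T'(w).
\end{equation}
Hence all non-zero poles of $\zeta_f$ are simple, and $\lim_{s\to0}s^2\zeta_f(s)=-\frac{2\rho}{k+1}$.
\item Put $\kappa(\sigma)=-\frac12-p\sigma$ for $\sigma<0$, and $\kappa(\sigma)=-\frac12-\frac{p\sigma}2$ for $0<\sigma<D$. Then
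\[
\zeta_f(s)=O\big(|\im s|^{\kappa(\sigma)}\big),\qquad|\im s|\to\infty,
\]
uniformly in every strip $\sigma\le\re s\le\sigma'$. Moreover, for every $\sigma<D/2$,
\begin{equation}\label{eq:ms}
\frac1U\int_U^{2U}|\zeta_f(\sigma+\I\tau)|^2\,d\tau\asymp U^{-1-2p\sigma},\qquad U\to\infty.
\end{equation}
In particular, the exponent $\kappa(\sigma)$ is optimal for every $\sigma<0$.
\end{enumerate}
\end{thmA}

In the terminology of \cite{MRR}, the least super languidity exponent for the screen $\{\re s=\sigma\}$, $\sigma<0$, is $-\frac12-p\sigma$. The exponent obtained there for model germs is $\lfloor-p\sigma\rfloor+1$.\footnote{Our coefficient of $s^{-2}$ differs from the value $2\rho\frac{k-1}k$ in the arXiv version of \cite{MRR}. As a check, $x-x^2$ has $\rho=1$ and $\ell_n=n^{-2}(1-2n^{-1}\log n+O(n^{-1}))$, which gives $Z_f(s)\sim-\frac1{2s}$ at $0$.}

\medskip
Symmetries of $f$ force some residues to vanish. For $\omega\in\mu_{2k}$ define the \emph{twist}
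\[
f_\omega(x)=\begin{cases}\omega^{-1}f(\omega x),&\omega^k=1,\\ \omega^{-1}f^{-1}(\omega x),&\omega^k=-1.\end{cases}
\]
It is again of the form \eqref{eq:f}, with the same $a$ and possibly complex higher coefficients. This is an action of $\mu_{2k}$, so the stabilizer of $f$ is $\mu_d$ for some divisor $d=d(f)$ of $2k$.

If $f$ is not embeddable, let $q_f\in\N$ be the least non-zero frequency, in absolute value, that occurs in the Fourier series of its \'Ecalle--Voronin modulus; see Section~\ref{sec:aux}.

\begin{thmB}[Non-vanishing of residues]
Let $f$ be a parabolic germ and $d=d(f)$.
\begin{enumerate}
\item If $d\nmid m$, then $R_m=0$.
\item Infinitely many $R_m$ are non-zero. Thus every parabolic orbit has infinitely many complex dimensions.
\item If $f$ is embeddable, then $R_m=O(C^m)$ for some $C$. If $f$ is not embeddable, then
\begin{equation}\label{eq:growth}
|R_m|^{k/m}\sim\frac{a^{1/(k+1)}}{2\pi e\,q_f}\,m
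\end{equation}
as $m\to\infty$ in a subset of density one of $d\N$. In particular, the complex dimensions then have density one in the progression $D-\frac d{k+1}\N_0$.
\end{enumerate}
\end{thmB}

A parabolic germ that extends to an entire function is never embeddable \cite{Sz,Ba}. So \eqref{eq:growth} holds, for instance, for all polynomials of the form \eqref{eq:f}.

The next theorem shows that an arbitrarily small positive proportion of the residues, known only up to an exponentially large error, is enough to recognize the germ. The statement is modelled on Rajan's refinement of strong multiplicity one \cite{Ra}; the proofs are unrelated.

\begin{thmC}[Rigidity]
Let $f$ be a non-embeddable parabolic germ, with $d$ and $s_m$ as above, and let $\tilde f$ be any parabolic germ. Suppose that, for some $C>0$,
\[
\Res(Z_f-Z_{\tilde f},s_m)=O(C^m),\qquad m\in S,
\]
where $S\subseteq d\N$ has positive upper density. Then $\tilde f=f_\omega$ for some $\omega\in\mu_{2k}$ with $\omega^d=\pm1$, which leaves at most two possibilities for $\tilde f$. If the upper density of $S$ exceeds $\frac12$, then $\tilde f=f$.
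\end{thmC}

Theorem A is proved in Section~\ref{sec:A}, Theorem B (2) in Section~\ref{sec:inf}, and the remaining statements in Section~\ref{sec:BC}. The examples of Section~\ref{sec:ex} show that the hypotheses are needed and that the conclusions are sharp in the following sense.

\begin{proposition}\label{prop:ex}\
\begin{enumerate}
\item For all $k,N\in\N$ there is an embeddable germ \eqref{eq:f} with $d=2k$ and $R_m=0$ unless $2kN\mid m$. Neither the density statement of Theorem B nor Theorem C extends to embeddable germs.
\item Every non-embeddable germ with $k=1$ and $\rho\ne0$ is analytically conjugate to a parabolic germ with $d=1$ for which infinitely many $R_m$ vanish.
\item Theorem B $(2)$ fails for $C^\infty$ germs.
\item The constant $\frac12$ in Theorem C is optimal.
\end{enumerate}
\end{proposition}

\subsection{Model parabolic germs}

For $\alpha,c>0$, the \emph{shifted $\alpha$-string} has lengths $\ell_n=(n+c)^{-\alpha}-(n+c+1)^{-\alpha}$, $n\in\N_0$. The gaps of an orbit of the model germ $x(1+kx^k)^{-1/k}$ are proportional to such a string, with $\alpha=1/k$. The first statement below was conjectured in the Appendix of \cite{MRR}.

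\begin{proposition}\label{prop:string}
The poles of the geometric zeta function of the shifted $\alpha$-string are exactly the points $\frac{1-2j}{\alpha+1}$, $j\in\N_0$. Its least super languidity exponent for a screen $\{\re s=\sigma\}$, $\sigma<0$, is $\frac12-(\alpha+1)\sigma$.
\end{proposition}

For $c=1$, this exponent was asserted as an upper bound in \cite[Theorem 6.21]{LvF}. It was pointed out in \cite{MRR} that the argument given there overlooks the growth of some terms, and a larger exponent was proved instead. Proposition~\ref{prop:string} shows that the original value is nevertheless correct.

\section{Auxiliary definitions}\label{sec:aux}

Since twists need not be real, we call \emph{admissible} any holomorphic germ of the form \eqref{eq:f} with $a>0$ and real $\rho$. For such germs $\phi$, $F$, $\widehat T$ and $\cR_f$ are defined by \eqref{eq:F}, \eqref{eq:T} and the right-hand side of \eqref{eq:R}. The germ $X=\phi^{-1}$ is a convergent solution of
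\begin{equation}\label{eq:cob}
X(w)-X(F(w))=w^{k+1}.
\end{equation}
Cohomological equations of this kind were studied in \cite{Re2}.

We use the following classical facts \cite{Ec,Vo,Ma}, \cite[\S21]{IY}; for the Gevrey theory see \cite{Lo}. Put $\widehat u=\sum_{n\ge1}c_nw^n$.
\begin{itemize}
\item[(F1)] For small $r>0$ and $j\in\Z$ there are functions $u_j=u_{j+2k}$, holomorphic in the sectors $\{0<|w|<2r,\ |\arg w-\frac{j\pi}k|<\frac{7\pi}{8k}\}$, which admit $\widehat u$ as Gevrey asymptotic expansion of order $1/k$. Replacing $\widehat u$ by $u_j$ in \eqref{eq:T} gives a function $T_j$ with $T_j\circ F=T_j+1$.
\item[(F2)] Functions with such an expansion form an algebra closed under $\exp$. Since the sectors have opening greater than $\pi/k$, each of these functions is determined by its expansion (Watson's lemma).
\item[(F3)] Near the ray $\arg w=\frac{(2j+1)\pi}{2k}$, the difference $u_{j+1}-u_j$ is a convergent power series in $\exp\big((-1)^{j+1}2\pi\I T_j\big)$ without constant term. These $2k$ series represent the \'Ecalle--Voronin modulus of $F$, and hence of $f$. They all vanish if and only if $\widehat u$ converges, if and only if $f$ is embeddable.
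\end{itemize}
The number $q_f$ is the least order of vanishing of the series in (F3). For $j=0$ we write
\begin{equation}\label{eq:Delta}
\Delta_f=u_1-u_0=T_1-T_0=\sum_{q\ge1}A_q\,e^{-2\pi\I qT_0}.
\end{equation}
We regard $\Delta_f$ as a function of $z=\I w^{-k}$ on
\[
\Omega=\{|z|\ge z_*,\ |\arg z|\le\pi/4\},\qquad z_*=r^{-k},
\]
which corresponds to $|w|\le r$, $|\arg w-\frac\pi{2k}|\le\frac\pi{4k}$.

\begin{lemma}[Twists]\label{lem:twist}
For fixed $k$, an admissible germ $f$ is determined by $\cR_f$. For $\omega=e^{\I j\pi/k}$, the germ $f_\omega$ is admissible, and
\[
\cR_{f_\omega}(w)=\cR_f(\omega w),\qquad \Delta_{f_\omega}(w)=\omega^k\,(u_{j+1}-u_j)(\omega w).
\]
\end{lemma}

\begin{proof}
The series $\cR_f$ determines the formal vector field $\frac1{\widehat T'}\frac d{dw}$, whose time-one map is $F$. No non-constant power series is $F$-invariant, so $X$ is determined by \eqref{eq:cob} and $X(0)=0$. Finally, $f=X\circ F\circ X^{-1}$.

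The chart \eqref{eq:F} of $f_\omega$ is $\omega^{-1}\phi(\omega x)$ if $\omega^k=1$, and $\omega^{-1}\phi(f^{-1}(\omega x))$ if $\omega^k=-1$, as one sees by taking $(k+1)$-st powers. In both cases it conjugates $f_\omega$ to the twist $F_\omega$. Up to a constant, the formal Fatou coordinate of $F_\omega$ is $\omega^k\widehat T(\omega w)$. Thus $\rho$ is replaced by $\pm\rho$, and both formulas follow, the second one by (F2).
\end{proof}

\section{Proof of Theorem A and Proposition \ref{prop:string}}\label{sec:A}

Normalize $T=T_0+\mathrm{const}$ so that $T(\phi(x_n))=n$ for large $n$, and put $\ell(t)=T^{-1}(t)^{k+1}$. Then $\ell_n=\ell(n)$ for large $n$. The function $\ell$ is positive for large real $t$, and is holomorphic with $\ell(t)\sim Ct^{-p}$ in a sector around $\R_+$. By Cauchy's estimates, $\Lambda=-\log\ell$ satisfies
\begin{equation}\label{eq:Lam}
\Lambda^{(j)}(t)\sim(-1)^{j-1}(j-1)!\,p\,t^{-j},\qquad t\to+\infty,\ j\ge1.
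\end{equation}

Fix a smooth non-increasing $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$, and put $\chi(v)=\psi(v/2)-\psi(v)$. Let $N_0$ be large, and let $N$ and $Y$ range over the numbers $2^jN_0$, $j\in\N_0$. Define
\[
I(s)=\int_0^\infty\big(1-\psi(t/N_0)\big)\ell(t)^s\,dt,\qquad
J_{N,q}(s)=\int_0^\infty\chi(t/N)\,\ell(t)^se^{-2\pi\I qt}\,dt.
\]
For $\re s>D$, Poisson summation gives
\begin{equation}\label{eq:poisson}
Z_f(s)=\sum_{n\ge0}\psi(n/Y)\ell_n^s+I(s)-\sum_{N<Y}J_{N,0}(s)+\sum_{N\ge Y}\sum_{q\ne0}J_{N,q}(s).
\end{equation}
Let $s$ stay in a vertical strip and put $\tau=\im s$. After the substitution $t=Nv$, the phase in $J_{N,q}$ is $\tau\Lambda(Nv)+2\pi qNv$, with $v\in[1,4]$. By \eqref{eq:Lam}, the derivative of $\Lambda(Nv)$ lies in $[p/8,2p]$, and its higher derivatives are bounded uniformly in $N$. Repeated integration by parts gives, for every $j$,
\begin{equation}\label{eq:J}
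\begin{aligned}
J_{N,0}(s)&=O\big(N^{1-p\re s}(1+|\tau|)^{-j}\big),\\
J_{N,q}(s)&=O\big(N^{1-p\re s}(N|q|)^{-j}\big)\qquad\text{if }q\neq0,\ N\ge p|\tau|.
\end{aligned}
\end{equation}
In particular, $Z_f-I$ is entire.

\begin{proof}[Proof of Theorem A $(1)$]
The substitution $t=T(w)$ gives
\[
I(s)=(k+1)\int_0^\infty w^{(k+1)s-k-1}\varphi(w)\,dw,
\]
where $\varphi$ has bounded support and equals $-w^{k+1}T'(w)/(k+1)$ near $0$. By (F1), $\varphi$ is smooth on $[0,\infty)$, with Taylor series $\cR_f$ at $0$. Integration by parts shows that $I$ is meromorphic in $\C$, with at most simple poles at the points $s_m$, and that the residue at $s_m$ is the coefficient of $w^m$ in $\cR_f$. It also shows that $I$ decreases faster than any power of $|\tau|$ in vertical strips. Since $R_k=-\rho/(k+1)$, the last claim follows from \eqref{eq:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem A $(2)$]
Let $U\le|\tau|\le2U$ with $U$ large, and choose $Y$ with $2pU\le Y<4pU$. By \eqref{eq:poisson}, \eqref{eq:J} and the decay of $I$,
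\begin{equation}\label{eq:approx}
Z_f(s)=\sum_{n\ge N_0}\psi(n/Y)\ell_n^s+O(1)=\sum_{N<Y}\sum_n\chi(n/N)\ell_n^s+O(1).
\end{equation}

\emph{Upper bound.} On $[N,4N]$ we have $|\tau\Lambda''|\asymp U/N^2$. By van der Corput's second derivative test \cite[Theorem 2.2]{GK}, the sum of $e^{-\I\tau\Lambda(n)}$ over any subinterval is $O(U^{1/2}+NU^{-1/2})$, which is $O(U^{1/2})$ for $N<Y$. By partial summation and the trivial bound, the $N$-th inner sum in \eqref{eq:approx} is
\[
O\big(N^{-p\sigma}\min(N,U^{1/2})\big),\qquad\sigma\le\re s\le\sigma'.
\]
Summing over $N<Y$ gives $O(U^{1/2-p\sigma})$ if $\sigma<0$, and $O(U^{(1-p\sigma)/2})$ if $0<\sigma<D$. Now use \eqref{eq:zeta}.

\emph{Mean square.} Let $\sigma<D/2$, $\beta_n=\psi(n/Y)\ell_n^\sigma$ and $P(\tau)=\sum_{n\ge N_0}\beta_ne^{-\I\tau\Lambda(n)}$. By \eqref{eq:approx}, it suffices to show that $\frac1U\int_U^{2U}|P|^2\asymp U^{1-2p\sigma}$. The frequencies $\Lambda(n)$, $N_0\le n\le2Y$, are at least $c/U$ apart. Hence \cite{MV}, for arbitrary complex $\gamma_n$,
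\begin{equation}\label{eq:MV}
\frac1U\int_U^{2U}\Big|\sum_{N_0\le n\le2Y}\gamma_ne^{-\I\tau\Lambda(n)}\Big|^2d\tau\le C\sum|\gamma_n|^2 .
\end{equation}
Taking $\gamma_n=\beta_n$ gives the upper bound. For the lower bound, fix $\eta\in C_c^\infty(1,2)$ with integral $1$, let $\widehat\eta(\xi)=\int\eta(v)e^{-\I\xi v}dv$, and put
\[
\beta_n^*=\frac1U\int\eta(\tau/U)P(\tau)e^{\I\tau\Lambda(n)}d\tau=\sum_j\beta_j\,\widehat\eta\big(U(\Lambda(j)-\Lambda(n))\big).
\]
Let $\delta U\le n\le2\delta U$, with $\delta>0$ small and fixed. The terms with $j\notin[n/2,2n]$ contribute less than any power of $1/U$. For the other terms, $\beta_j=O(\beta_n)$ and $U|\Lambda(j)-\Lambda(n)|\ge c|j-n|/\delta$, with constants independent of $\delta$. So $\beta_n^*=\beta_n(1+O(\delta^2)+o(1))$, and $|\beta_n^*|\ge\beta_n/2$. The dual form of \eqref{eq:MV} now gives
\[
\frac1U\int_U^{2U}|P|^2\ge c\sum_{\delta U\le n\le2\delta U}|\beta_n^*|^2\ge c'U^{1-2p\sigma}.\qedhere
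\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:string}]
Put $\ell(t)=(t+c)^{-\alpha}-(t+c+1)^{-\alpha}$ and $p=\alpha+1$. Then \eqref{eq:Lam} holds, and $t$ is a meromorphic function of $w=\ell^{1/p}$ near $w=0$. So the preceding proofs apply. They give the exponent, and show that the poles are those of $\int_{N_0}^\infty\ell(t)^sdt$.

Substitute $t+c+\frac12=\frac12\coth\theta$. Then $\ell=(2\sinh\theta)^\alpha\cdot2\sinh\alpha\theta$. With $E(\theta)=\theta/\sinh\theta$, the integral becomes
\[
\tfrac12\big(2^{\alpha+1}\alpha\big)^s\int_0^{\theta_0}\theta^{(\alpha+1)s-2}\,E(\theta)^{2-\alpha s}E(\alpha\theta)^{-s}\,d\theta .
\]
Since $E$ is even, poles can occur only at $s=\frac{1-2j}{\alpha+1}$. The residue there is a non-zero multiple of the coefficient of $\theta^{2j}$ in $E(\theta)^{2-\alpha s}E(\alpha\theta)^{-s}$. For $j=0$ this coefficient is $1$. For $j\ge1$, both exponents $2-\alpha s$ and $-s$ are positive. The series
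\[
\log E(\I\theta)=\sum_{n\ge1}\frac{\zeta(2n)}{n}\Big(\frac\theta\pi\Big)^{2n}
\]
has positive coefficients, so the coefficient in question is non-zero, of sign $(-1)^j$.
\end{proof}

\section{Proof of Theorem B (2)}\label{sec:inf}

Suppose that $\cR_f$ is a polynomial. Then $\widehat T$ is the function
\[
T(w)=P(w)+\rho\log w,
\]
where $P=bw^{-k}+\cdots$ is a Laurent polynomial. Let $l\ge0$ be the order of its pole at infinity. We first deduce from \eqref{eq:cob} a finite linear relation between integer translates of the branches of $(T^{-1})^{k+1}$. We then show that no such relation exists.

\subsection{A relation between inverse branches}

Let $\mathcal S$ be the Riemann surface of $\log w$ if $\rho\ne0$, let $\mathcal S=\C^*$ if $\rho=0<l$, and let $\mathcal S=\C^*\cup\{\infty\}$ if $\rho=l=0$. The set $\Sigma$ of critical values of $T:\mathcal S\to\C$ is a finite union of cosets of $2\pi\I\rho\Z$. The rational form $dT$ has a pole at each point removed from the sphere, so every path of finite $|dT|$-length in $\mathcal S$ has a limit in $\mathcal S$. Therefore the inverse branches of $T$ continue along all rectifiable paths that avoid $\Sigma$, and have at worst algebraic branch points over $\Sigma$.

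For large $C_0$ there is an inverse branch $W(t)\sim(b/t)^{1/k}$ on
\[
\{|t|>C_0,\ -\pi/2<\arg t<3\pi/2\},
\]
and $F(W(t))=W(t+1)$ for $\im t>C_0$. Put $L=W^{k+1}$, so that $L\sim(b/t)^p$. By \eqref{eq:cob}, $L(t)=X(W(t))-X(W(t+1))$. Since $X(W(t+n))\to0$ as $n\to\pm\infty$,
\begin{equation}\label{eq:sum}
\sum_{n\in\Z}L(t+n)=0,\qquad\im t>C_0 .
\end{equation}
Let $\{\im t>h\}$ be the largest half-plane to which $W$ continues holomorphically, with values in $\mathcal S\setminus\{\infty\}$. We have $h>-\infty$, since otherwise $W$ would be an entire function tending to $0$ at infinity. The tails of the series \eqref{eq:sum} are holomorphic and uniformly convergent on any given disc. In particular, \eqref{eq:sum} holds for $\im t>h$.

At each point $t$ of the line $\im t=h$, the branch $W$ has a limit in $\mathcal S$. Let $\nu(t)\ge1$ be the local degree of $T$ at this limit. The limit is never $\infty$. Indeed, this could happen only if $\rho=l=0$, at the single point $t=T(\infty)$, and then exactly one term of \eqref{eq:sum} would be unbounded there. For $|\re t|>C_0$, the branch $W$ is holomorphic in the whole of the two half-planes, and $\nu(t)=1$. By compactness and the choice of $h$, there is a point $t_0$ on the line with $\nu(t_0)\ge2$.

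Put $\nu_n=\nu(t_0+n)$. Let $W_{n,j}$, $1\le j<\nu_n$, be the other inverse branches obtained from $W$ by turning around $t_0+n$, and let $L_{n,j}=W_{n,j}^{k+1}$. Subtracting from \eqref{eq:sum} its average under the monodromy around $t_0$, we obtain the finite relation
\begin{equation}\label{eq:rel}
\sum_nV_n(t+n)=0,\qquad V_n=\frac1{\nu_n}\sum_{j=1}^{\nu_n-1}(L-L_{n,j}).
\end{equation}
The function $w^{k+1}$ is locally injective on $\C^*$, so $L$ is ramified at $t_0$. Since $L-V_0$ is single-valued near $t_0$, the function $V_0$ is ramified at $t_0$ as well.

We continue \eqref{eq:rel} to infinity along a ray that starts just above $t_0$, has direction $\theta\in(0,\pi)$, and avoids the countable set $\Sigma+\Z$.

\subsection{The case $\rho\ne0$}

Choose $\theta$ with $\rho\cos\theta<0$. Since $\re T=\re P+\rho\log|w|$ is continuous on $\C^*$, every inverse branch $\widetilde W$ tends to $0$ or to $\infty$ along the ray. We call it \emph{small} or \emph{large} accordingly. If $l=0$, the choice of $\theta$ excludes large branches.

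From $\widetilde W'=1/T'(\widetilde W)$ we get $b\widetilde W^{-k}\sim t$ for a small branch, and $\widetilde W^{\,l}\sim\mathrm{const}\cdot t$ for a large one. Thus
\[
\log\widetilde W=-\tfrac1k\log t+c+o(1),\qquad\text{respectively}\qquad\log\widetilde W=\tfrac1l\log t+c+o(1).
\]
By Rouch\'e's theorem, such a branch is determined by its type and by $c$, and it continues with the same asymptotics to any sector of finite opening around infinity. Adding $2\pi\I$ to $\log w$ adds $2\pi\I\rho$ to $T$. By uniqueness, $\widetilde L=\widetilde W^{k+1}$ therefore satisfies
\begin{equation}\label{eq:mon}
\widetilde L(e^{2\pi\I k}t)=\widetilde L(t+2\pi\I\rho)\ \text{ (small)},\qquad
\widetilde L(e^{2\pi\I l}t)=\widetilde L(t-2\pi\I\rho)\ \text{ (large)}.
\end{equation}

Write \eqref{eq:rel} as $A+B=0$, where $A$ collects the terms with small branches, including $L$, and $B$ those with large branches. We claim that $A=0$. This is clear if $l=0$. Otherwise, turning $kl$ times around infinity gives $A(t+2\pi\I\rho l)+B(t-2\pi\I\rho k)=0$. So $A$ has the period $2\pi\I\rho(k+l)$ in an upper half-plane. It tends to $0$ at infinity, hence it vanishes.

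The constants $c$ of two small branches differ by $2\pi\I q/k$ with $q\in\Z$. The quotient of the corresponding functions $\widetilde L$ then tends to $e^{2\pi\I q/k}$. Dividing $A=0$ by $L(t)$ and letting $t\to\infty$, we get
\[
\sum_{n,j}\frac{1-\xi_{n,j}}{\nu_n}=0,
\]
where $\xi_{n,j}$ is a $k$-th root of unity if $W_{n,j}$ is small, and $\xi_{n,j}=0$ if it is large. Taking real parts shows that all $\xi_{n,j}$ equal $1$. So every $W_{n,j}$ is small, and arises from $W$ by a number of turns around infinity that is a multiple of $k$. This number is not zero, because $W_{n,j}$ and $W$ are different branches. By \eqref{eq:mon},
\[
L_{n,j}(t)=L(t+2\pi\I\rho q_{n,j}),\qquad q_{n,j}\in\Z\setminus\{0\}.
\]
Thus \eqref{eq:rel} takes the form $\sum_i\gamma_iL(t+\beta_i)=0$ with distinct $\beta_i\in\C$, and the coefficient of $L(t)$ is $1-1/\nu_0\ne0$. By the Vandermonde determinant, there is a least $j\ge0$ with $\sum_i\gamma_i\beta_i^j\ne0$. By Taylor's formula, $\sum_i\gamma_iL(t+\beta_i)$ is then asymptotic to a non-zero multiple of $t^{-p-j}$. This is a contradiction.

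\subsection{The case $\rho=0$}

All functions are now algebraic, and we identify them with their Puiseux series at infinity. Let $\mathcal W$ be the $\C$-span of all branches of $L$, and put $\mathcal W_n=\{y(t+n):y\in\mathcal W\}$. Take a finite Galois extension of $\C(t)$ containing $\mathcal W_n$ for the finitely many $n$ that occur in \eqref{eq:rel}. Let $G$ be its group, and let $g_\infty\in G$ be the monodromy at infinity. Translations of $t$ commute with the monodromy at infinity, and map conjugate algebraic functions to conjugate ones. In particular, each $\mathcal W_n$ is a $G$-module.

The element $g_\infty$ permutes cyclically the $k$ inverse branches of $T$ that tend to $0$, and also the $l$ branches that tend to $\infty$. This has the following consequence.
\begin{itemize}
\item[$(*)$] Each eigenspace of $g_\infty$ in $\mathcal W$ has dimension at most $2$. If the dimension is $2$, then $l\ge1$ and the eigenspace contains a non-zero element which is $O(t^{-p})$.
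\end{itemize}

Since $V_0$ is not rational, it has a non-zero isotypic component for some non-trivial irreducible representation $\varpi$ of $G$. Let $\mathcal W_n^\varpi$ be the $\varpi$-isotypic part of $\mathcal W_n$, let $e_n$ be the multiplicity of $\varpi$ in it, and put
\[
\mathcal U_n=\{y(t-n):y\in\mathcal W_n^\varpi\}.
\]
This is a submodule of $\mathcal W$. Projecting \eqref{eq:rel} on the $\varpi$-isotypic part gives
\begin{equation}\label{eq:proj}
\sum_ny_n(t+n)=0,\qquad y_n\in\mathcal U_n,\quad y_0\ne0.
\end{equation}

Let $\Sigma_\varpi\subset\C$ be the set of finite branch points of the fixed field of $\ker\varpi$. It is finite, and it is not empty because $\C$ is simply connected. Every non-zero element of $\mathcal W_n^\varpi$ generates this field together with its conjugates. So the conjugates of any non-zero element of $\mathcal U_n$ generate a field whose set of finite branch points is $\Sigma_\varpi+n$. These sets differ for different $n$. Hence different $\mathcal U_n$ have no isomorphic irreducible submodules, and their sum is direct.

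Each eigenvalue of $\varpi(g_\infty)$ occurs in $\mathcal U_n$ at least $e_n$ times. So $\sum e_n\le2$ by $(*)$. On the other hand, \eqref{eq:proj} has at least two non-zero terms. It therefore reads $y_0(t)+y_n(t+n)=0$ for a single $n\ne0$, and $e_0=e_n=1$. The irreducible modules $\mathcal W_0^\varpi$ and $\mathcal W_n^\varpi$ share the vector $y_0$, so they are equal. That is,
\[
\mathcal U_n=\{y(t-n):y\in\mathcal U_0\}.
\]

Let $y\in\mathcal U_0$ be an eigenvector of $g_\infty$, with $y\sim ct^\beta$. Then $y(t)$ and $y(t-n)$ are independent eigenvectors in $\mathcal W$ with the same eigenvalue. By $(*)$, we have $l\ge1$, and some non-trivial combination of the two is $O(t^{-p})$. If $\beta>0$, every non-trivial combination has exact order $t^\beta$ or $t^{\beta-1}$, and $\beta-1>-1>-p$. Hence $\beta\le0$.

The eigenvectors of $g_\infty$ span $\mathcal U_0$. So all conjugates of $y_0$ are bounded at infinity. As $l\ge1$, the roots of $P(w)=t$ are integral over $\C[t]$, and so is $y_0$. The coefficients of its minimal polynomial are then bounded polynomials in $t$. Thus $y_0$ is constant, which is impossible since $\varpi$ is non-trivial. This proves Theorem~B~(2). \qed

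\section{Proof of Theorems B and C}\label{sec:BC}

That the late coefficients of a Fatou coordinate are governed by the \'Ecalle--Voronin modulus is a classical principle; see \cite{Ec,BE}. The difficulty here is that $2k$ oscillating contributions may cancel. Lemma~\ref{lem:ind} rules out identical cancellation, and Lemma~\ref{lem:dens} shows that accidental cancellation is rare.

\subsection{Residues as moments}

Apply Cauchy's formula to the functions $u_j$ on the $2k$ sectors of radius $r$ bounded by the rays $\arg w=\theta_j:=\frac{(2j+1)\pi}{2k}$, and add the results. The differences $u_{j+1}-u_j$ are flat at $0$, so we may expand the Cauchy kernel. We obtain
\begin{equation}\label{eq:CH}
c_n=\frac1{2\pi\I}\sum_{j=0}^{2k-1}\int_0^{re^{\I\theta_j}}(u_{j+1}-u_j)(w)\,\frac{dw}{w^{n+1}}+O(r^{-n}),\qquad n\ge1,
\end{equation}
where the error comes from the circular arcs. Put $m=n+k$, so that $R_m=-nc_n/(k+1)$. Rotating all rays to the first one and using Lemma~\ref{lem:twist}, we get
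\begin{equation}\label{eq:mom}
c_n=\frac{e^{-\I n\pi/2k}}{2\pi\I k}\int_{z_*}^\infty H_{f,m}(z)\,z^{\frac nk-1}dz+O(r^{-n}),\qquad
H_{f,m}=\sum_{\omega\in\mu_{2k}}\omega^{-m}\Delta_{f_\omega}.
\end{equation}
The function $H_{f,m}$ depends only on $m$ modulo $2k$.

\begin{definition}\label{def:rate}
A holomorphic function $H$ on $\Omega$ has \emph{exact rate} $\lambda>0$ if $K(z)=e^{\lambda z}H(z)$ has the following two properties.
\begin{itemize}
\item[(i)] $|K(z)|\le e^{o(|z|)}$ as $z\to\infty$ in $\Omega$.
\item[(ii)] $|K(z_j)|\ge e^{-o(|z_j|)}$ along a sequence $z_j\to\infty$ with $|\arg z_j|\le\pi/8$ and $|z_{j+1}|=O(|z_j|)$.
\end{itemize}
\end{definition}

Adding a function that is $O(e^{-(\lambda+c)\re z})$, with $c>0$, preserves both properties. The next lemma is in the spirit of the gap theorems of Fabry and P\'olya \cite{Po}. We prove it in the Appendix.

\begin{lemma}\label{lem:dens}
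Let $H$ have exact rate $\lambda$, and let $M(\nu)=\int_{z_*}^\infty H(z)z^{\nu-1}dz$. For every $\nu_0\in\R$, we have $|M(\nu)|^{1/\nu}\sim\nu/(e\lambda)$ as $\nu\to\infty$ in a subset of density one of $\nu_0+2\N$.
\end{lemma}

\subsection{Independence of the Stokes jumps}

The following proof takes the Stokes jump repeatedly. It is an elementary version of iterating an alien derivation by means of \'Ecalle's bridge equation \cite{Ec}.

\begin{lemma}\label{lem:ind}
Let $f_1,\dots,f_N$ be admissible germs with the same $k$, such that $\Delta_{f_l}\not\equiv0$ and the series $\cR_{f_l}$ are pairwise non-proportional. Let $q_l$ be the index of the first non-zero coefficient in \eqref{eq:Delta} for $f_l$, let $b_l$ be as in \eqref{eq:T}, and put $\lambda_l=2\pi q_lb_l$. Then, for all non-zero $\alpha_l\in\C$, the function $H=\sum\alpha_l\Delta_{f_l}$ has exact rate $\lambda=\min\lambda_l$.
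\end{lemma}

\begin{proof}
Let $B_l$ be that first coefficient, and put $\gamma_l=-2\pi\I q_l$. For $\epsilon\in\{0,1\}$, let $T_{l,\epsilon}$ and $u_{l,\epsilon}$ be the functions of (F1) for $f_l$, and put
\[
E_{l,\epsilon}=B_le^{\gamma_lT_{l,\epsilon}}=B_l\,e^{-\lambda_lz}\,e^{Q_l(w)}\,w^{\I\beta_l}\,e^{\gamma_lu_{l,\epsilon}(w)}.
\]
Here $\beta_l\in\R$, and $Q_l$ is a polynomial in $1/w$ of degree less than $k$, without constant term. On $\Omega$ we have $|E_{l,\epsilon}|=e^{-\lambda_l\re z+o(|z|)}$ and, for some $c>0$,
\begin{equation}\label{eq:DE}
\Delta_{f_l}=E_{l,0}\big(1+O(e^{-c\re z})\big).
\end{equation}
In the rest of the proof, sums over $l$ are restricted to $\lambda_l=\lambda$.

\smallskip
\emph{Claim. Let $\nu\in\N$, $\delta_l\in\C$ and $S_\epsilon=\sum\delta_lE_{l,\epsilon}^\nu$. Then either $S_0=S_1=0$, or $S_0$ has exact rate $\nu\lambda$.}

Grouping the terms with the same pair $(Q_l,\beta_l)$, we write
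\[
e^{\nu\lambda z}S_\epsilon=\sum_{(Q,\beta)}e^{\nu Q(w)}w^{\I\nu\beta}h_{Q,\beta,\epsilon}(w).
\]
The functions $h_{Q,\beta,0}$ and $h_{Q,\beta,1}$ have the same asymptotic power series. If it is zero, both vanish by (F2). Discard these pairs, and suppose that some pair remains. Property (i) is clear. Choose a ray with $|\arg z|\le\pi/8$ on which the leading term of every non-zero difference $Q-Q'$ has non-zero real part. On this ray, one of the remaining $e^{\nu Q}$ exceeds all the others in modulus by a factor at least $e^{c/|w|}$. Hence, on the ray,
\[
e^{\nu\lambda z}S_0=e^{\nu Q(w)}|w|^n\big(\Pi(\log|w|)+o(1)\big)
\]
for some $n\in\N_0$, where $\Pi(x)$ is a non-trivial linear combination of distinct exponentials $e^{\I\nu\beta x}$. Being almost periodic, $|\Pi|$ exceeds a fixed positive number somewhere in every interval of a certain fixed length. Since $Q(w)=o(|z|)$, property (ii) follows. This proves the Claim.

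\smallskip
Suppose that $H$ does not have exact rate $\lambda$. We show by induction on $\nu\ge1$ that
\begin{equation}\label{eq:vdm}
\sum\alpha_l\gamma_l^{\nu-1}E_{l,\epsilon}^\nu=0,\qquad\epsilon=0,1.
\end{equation}
By \eqref{eq:DE}, $H=\sum\alpha_lE_{l,0}+O(e^{-(\lambda+c')\re z})$ with $c'>0$. So the case $\nu=1$ follows from the Claim. Next,
\[
E_{l,1}^\nu-E_{l,0}^\nu=E_{l,0}^\nu\big(e^{\nu\gamma_l\Delta_{f_l}}-1\big)=\nu\gamma_lE_{l,0}^{\nu+1}\big(1+O(e^{-c'\re z})\big).
\]
Subtracting the two identities \eqref{eq:vdm} shows that $\sum\alpha_l\gamma_l^\nu E_{l,0}^{\nu+1}$ is $O(e^{-((\nu+1)\lambda+c'')\re z})$ with $c''>0$. This sum does not have exact rate $(\nu+1)\lambda$, so the Claim gives \eqref{eq:vdm} for $\nu+1$.

Thus $\sum(\alpha_l/\gamma_l)(\gamma_lE_{l,0})^\nu=0$ for all $\nu\ge1$, and the functions $\gamma_lE_{l,0}$ have no zeros. By the Vandermonde determinant, two of them coincide identically. Taking logarithmic derivatives gives $\gamma_lT'_{l,0}=\gamma_{l'}T'_{l',0}$ for some $l\ne l'$. Then $\cR_{f_l}$ and $\cR_{f_{l'}}$ are proportional, contrary to the hypothesis.
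\end{proof}

\subsection{Proof of Theorem B}

By Lemma~\ref{lem:twist}, $\cR_f(\omega w)=\cR_f(w)$ for $\omega\in\mu_d$. This is statement (1). Statement (2) was proved in Section~\ref{sec:inf}. If $f$ is embeddable, then $\cR_f$ converges by (F3), which gives the first part of (3).

Suppose that $f$ is not embeddable, and fix a class of $m$ modulo $2k$ with $d\mid m$. Then
\begin{equation}\label{eq:H}
H_{f,m}=d\sum_{\omega\in\mu_{2k}/\mu_d}\omega^{-m}\Delta_{f_\omega}.
\end{equation}
The germs $f_\omega$ in this sum are distinct, so their series $\cR_{f_\omega}$ are distinct by Lemma~\ref{lem:twist}. These series have the same non-zero constant term, and are therefore pairwise non-proportional. By (F3), some $\Delta_{f_\omega}$ is non-zero. Lemma~\ref{lem:ind}, applied to the non-zero terms, shows that $H_{f,m}$ has exact rate $\lambda=2\pi q_fb$.

Apply Lemma~\ref{lem:dens} to \eqref{eq:mom}, with $\nu=(m-k)/k$. Along a subset of density one of the class, the integral grows faster than any exponential, so the error term is negligible. We get
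\[
|R_m|^{k/m}\sim\frac m{ke\lambda}=\frac{a^{1/(k+1)}}{2\pi e\,q_f}\,m .
\]
Taking the union over the $2k/d$ classes proves \eqref{eq:growth}. \qed

\subsection{Proof of Theorem C}

Objects attached to $\tilde f$ carry a tilde. After removing a set of density zero, we may assume that \eqref{eq:growth} holds on $S$. Then
\[
\log|\Res(Z_{\tilde f},s_m)|\sim p\,|s_m|\log|s_m|,\qquad m\in S,\ m\to\infty.
\]
By Theorem B, $\tilde f$ is not embeddable, and these $s_m$ form a subset of positive upper density of the progression that contains the poles of $Z_{\tilde f}$. Formula \eqref{eq:growth} for $\tilde f$ then gives $\tilde p=p$, that is, $\tilde k=k$.

Let $S'$ be any part of $S$ that has positive upper density and lies in a single class $m_0$ modulo $2k$. Suppose that no $\cR_{\tilde f_{\omega'}}$ is proportional to any $\cR_{f_\omega}$. After collecting equal twists, $H_{f,m_0}-H_{\tilde f,m_0}$ is a linear combination of the jumps $\Delta$ of germs with pairwise non-proportional series $\cR$. By \eqref{eq:H}, at least one of its terms is non-zero. Lemmas~\ref{lem:ind} and~\ref{lem:dens} and formula \eqref{eq:mom} show that $|R_m-\tilde R_m|^{1/m}\to\infty$ along a subset of density one of the class $m_0$. This contradicts the hypothesis on $S'$.

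Therefore $\cR_{\tilde f}(w)=\gamma\,\cR_f(\omega w)$ for some $\omega\in\mu_{2k}$, where $\gamma=\tilde R_0/R_0>0$. The hypothesis becomes $(1-\gamma\omega^{m_0})R_m=O(C^m)$ on $S'$. By \eqref{eq:growth}, $\gamma\omega^{m_0}=1$. So $\gamma=1$, and $\tilde f=f_\omega$ by Lemma~\ref{lem:twist}.

Both $R_m$ and $\tilde R_m=\omega^mR_m$ are real. Hence $\omega^{2m}=1$ whenever $R_m\ne0$, that is, $\cR_f(\omega^2w)=\cR_f(w)$. By Lemma~\ref{lem:twist}, $\omega^2\in\mu_d$, so $\omega^d=\pm1$. The germ $f_\omega$ depends only on $\omega^d$. If the upper density of $S$ exceeds $\frac12$, we can choose $S'$ with $m_0/d$ odd. Then $\omega^{m_0}=1$ forces $\omega^d=1$, and $\tilde f=f$. \qed

\section{Examples}\label{sec:ex}

We prove the four parts of Proposition~\ref{prop:ex} in turn.

\subsection{Embeddable germs with few complex dimensions}\label{sub:sparse}

If $\Xi(y)=ky+\cdots$ is a real analytic germ and $x(t)=\Xi(t^{-1/k})$, the rule $f(x(t))=x(t+1)$ defines a parabolic germ. It is conjugate by $\Xi$ to $y(1+y^k)^{-1/k}$, hence embeddable.

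Let $\mathfrak m_j$ be the uniform probability measure on the segment $e^{\I\pi j/N}[-\frac12,\frac12]$. Put $\mathfrak m'=\mathfrak m_1*\dots*\mathfrak m_{N-1}$ and $\mathfrak m=\mathfrak m_0*\mathfrak m'$. The measure $\mathfrak m'$ is invariant under complex conjugation, so
\[
x(t)=k\int\big(t-\tfrac12+v\big)^{-1/k}\,d\mathfrak m'(v)
\]
is of the above form. The measure $\mathfrak m$ is invariant under rotation by $\pi/N$. Therefore
\[
x(t)-x(t+1)=\int(t+v)^{-p}\,d\mathfrak m(v)=t^{-p}\Phi(t^{-2N}),
\]
with $\Phi$ analytic and $\Phi(0)=1$. In terms of $y=t^{-1/k}$, the chart \eqref{eq:F} is $w=y\,\Phi(y^{2kN})^{1/(k+1)}$. So the Fatou coordinate $t=y^{-k}$ is $w^{-k}$ times a power series in $w^{2kN}$. Thus $\cR_f$ is a power series in $w^{2kN}$, and $d=2k$.

For $N\ge2$, the residues of $f$ and of $\tilde f(x)=2f(x/2)$ both vanish on a subset of density $1-1/N$ of $d\N$, and $\tilde f$ is not a twist of $f$. This proves (1).

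\subsection{Infinitely many accidental cancellations}

Let $f$ be non-embeddable, with $k=1$ and $\rho\ne0$. Since $R_1=-\rho/2\ne0$, every parabolic germ conjugate to $f$ has $d=1$. As $f$ is real, the two integrals in \eqref{eq:CH} are of the form $\mathcal I$ and $-\overline{\mathcal I}$, and $A_{q_f}\neq0$ in \eqref{eq:Delta}. We have
\[
\Delta_f=\mathrm{const}\cdot A_{q_f}\,e^{-\lambda z}z^{\I\beta}(1+o(1)),\qquad\lambda=2\pi q_fb,\quad\beta=2\pi q_f\rho\ne0.
\]
The measure $e^{-\lambda z}z^{n-1}dz$ concentrates at $z\sim n/\lambda$. Hence, as $n\to\infty$ in $4\N$,
\begin{equation}\label{eq:osc}
c_n=\Gamma(n)\lambda^{-n}\big(\im(BA_{q_f}n^{\I\beta})+o(1)\big),
\end{equation}
where $B\ne0$ depends only on $a$, $\rho$ and $q_f$.

Fix $J\ge3$. For $\varepsilon\in\R$, let $h_\varepsilon$ be the Taylor polynomial of degree $J$ of the formal iterate $f^{\circ\varepsilon}$, and put $f^{[\varepsilon]}=h_\varepsilon^{-1}\circ f\circ h_\varepsilon$. This germ has the same $J$-jet as $f$. Let $\phi_\varepsilon$ be its chart \eqref{eq:F}. The map $g_\varepsilon=\phi\circ h_\varepsilon\circ\phi_\varepsilon^{-1}$ has the same $2$-jet as $F^{\circ\varepsilon}$, so $\widehat T\circ g_\varepsilon=\widehat T+\varepsilon+O(w)$. The normalized Fatou coordinates attached to $f^{[\varepsilon]}$ are therefore $T_j\circ g_\varepsilon-\varepsilon$. It follows that passing from $f$ to $f^{[\varepsilon]}$ multiplies $A_{q_f}$ by $e^{-2\pi\I q_f\varepsilon}$.

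The sequence $n^{\I\beta}$, $n\in4\N$, accumulates at every point of the unit circle. So, for any small $\varepsilon_0>0$, formula \eqref{eq:osc} gives arbitrarily large $n$ for which $c_n(f)$ and $c_n(f^{[\varepsilon_0]})$ have opposite signs. Each $c_n$ is a continuous function of a finite jet of the germ. Hence $c_n(f^{[\varepsilon]})=0$ for some $\varepsilon\in(0,\varepsilon_0)$.

Repeat this construction, each time starting from the germ just obtained. At step $i$, choose $J\ge i$ so large that the zeros already produced are preserved. Choose $\varepsilon_0$ so small that the composition of all the polynomial conjugacies changes by at most $2^{-i}$ on the unit disc. These compositions converge to a real analytic map tangent to the identity. It conjugates $f$ to a germ with infinitely many vanishing residues, which proves (2).

\subsection{A smooth germ with one pole}

By the Euler--Maclaurin formula, $x(t)=\sum_{n\ge0}(t+n)^{-p}$ equals $\Xi(t^{-1/k})$, where $\Xi(y)=ky+\cdots$ is $C^\infty$ up to $y=0$. So $f(x(t))=x(t+1)$ defines a $C^\infty$ germ of the form \eqref{eq:f}. The orbit of $x(1)$ has gaps $(n+1)^{-p}$. Thus $Z_f(s)=\zeta(ps)$, where $\zeta$ is the Riemann zeta function, and there is a single pole. This proves (3).

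\subsection{Two germs sharing half of their residues}

The polynomial $f(x)=x-x^2$ is not embeddable. Its twist $-f^{-1}(-x)=x-x^2+2x^3+\cdots$ is a different parabolic germ, so $d=1$. By Lemma~\ref{lem:twist}, the two germs have the same $R_m$ for all even $m$. This proves (4).

\section{Concluding Remarks and Perspectives}

It is asked at the end of \cite{MRR} whether the analytic modulus can be reconstructed from the complex dimensions. By \eqref{eq:R} and (F1)--(F3), it is read from the Stokes jumps of the generating series of the residues. This parallels the reconstruction from the theta function in \cite{KMRR}. Theorem~C shows that, for a non-embeddable germ, this information is highly redundant.

Two questions remain open. The first is whether the complex dimensions of an embeddable germ always have positive upper density. We have proved that they form an infinite set, and that no positive lower bound on the density holds uniformly. We have not excluded density zero.

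The second is the optimal pointwise exponent for screens with $0<\sigma<D$. Formula \eqref{eq:ms} suggests that $Z_f(s)=O(|s|^\varepsilon)$ on $\re s=D/2$, for every $\varepsilon>0$. If this holds for all germs with one given $k$, then the Lindel\"of hypothesis follows. Indeed, take for $x(t)$ in Subsection~\ref{sub:sparse} a long truncation of the Euler--Maclaurin expansion of $\sum_{n\ge0}(t+n)^{-p}$. For any given $J$, this yields an analytic germ whose gaps are $n^{-p}(1+O(n^{-J}))$, $n\ge n_0$. On $\re s=D/2$ we then have
\[
Z_f(s)-\zeta(ps)=O\Big(1+\sum_nn^{-1/2}\min\big(1,|s|n^{-J}\big)\Big)=O\big(|s|^{1/(2J)}\big).
\]

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:dens}]
Subtracting $H(z_*)e^{2\lambda(z_*-z)}$ from $H$ preserves the exact rate, and changes $M(\nu)$ by $O(\Gamma(\nu)(2\lambda)^{-\nu})$ for $\nu>0$. So we may assume that $H(z_*)=0$. The letter $c$ denotes positive constants that may change from line to line.

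\smallskip
\emph{Step 1: an upper bound.} Let $\nu=\sigma+\I\tau$ with $\sigma\ge1$, and let $|\theta|\le\pi/4$ with $\theta\tau\ge0$. Replace the path of integration by the arc from $z_*$ to $z_*e^{\I\theta}$, followed by the ray $\arg z=\theta$. By property (i), for every small $\varepsilon>0$,
\begin{equation}\label{eq:rot}
|M(\nu)|\le C_\varepsilon\,\frac{e^{-\theta\tau}\,\Gamma(\sigma)}{(\lambda\cos\theta-\varepsilon)^\sigma}+\frac{Cz_*^\sigma}{1+\tau^2}.
\end{equation}
The bound on the arc uses $H(z_*)=0$. Put $G(\nu)=\lambda^\nu M(\nu)/\Gamma(\nu)$. Taking $\theta=\arg\nu$ and using Stirling's formula, we get
\begin{equation}\label{eq:G}
|G(\nu)|\le e^{o(|\nu|)},\qquad\nu\to\infty,\ |\arg\nu|\le\pi/4.
\end{equation}
We must show that $|G(\nu)|^{1/\nu}\to1$ along a subset of density one. By \eqref{eq:G} and a diagonal argument, it suffices to prove that, for each $\eta>0$, the set
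\[
\mathcal E=\{\nu\in\nu_0+2\N:|G(\nu)|\le e^{-\eta\nu}\}
\]
has density zero. Suppose that it does not. Then there are $\delta_0>0$ and arbitrarily large $N$ such that $[N,2N]$ contains at least $\delta_0N$ points of $\mathcal E$. We consider only such $N$.

\smallskip
\emph{Step 2: $G$ is small on a large set.} Choose $n=\lfloor\delta N\rfloor$ of these points, where $0<\delta\le\delta_0$. Let $P$ be the Lagrange polynomial that interpolates $G$ at them. The points are at least $1$ apart. So, for $|\nu|\le4N$,
\[
|P(\nu)|\le e^{-\eta N}\sum_{i=1}^n\frac{(6N)^{n-1}}{(i-1)!\,(n-i)!}=e^{-\eta N}\frac{(12N)^{n-1}}{(n-1)!}\le e^{-\eta N/2},
\]
provided $\delta$ is fixed small enough and $N$ is large. Let $\mathcal D=\{\frac12<|v|<4,\ |\arg v|<\frac\pi4\}$. By \eqref{eq:G}, the function $v\mapsto(G-P)(Nv)$ is bounded by $e^{o(N)}$ on $\mathcal D$. It has $n$ zeros in $[1,2]$. Map $\mathcal D$ conformally onto the unit disc and divide by the corresponding $n$ Blaschke factors. On a fixed compact subset of $\mathcal D$, their moduli are bounded by a constant less than $1$. Hence $|G(Nv)|\le e^{-cN}$ on that subset.

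\smallskip
\emph{Step 3: Mellin inversion.} Put $\vartheta=\pi/8$. Step 2 and the inequality $|\Gamma(N+\I\tau)|\le\Gamma(N)$ give
\[
|M(N+\I\tau)|\le\Gamma(N)\lambda^{-N}e^{-cN},\qquad|\tau|\le N\tan\vartheta.
\]
For larger $|\tau|$ we use \eqref{eq:rot} with $\theta=\pm\vartheta$ and small $\varepsilon$, noting that $e^{-\vartheta\tan\vartheta}<\cos\vartheta$. Altogether,
\[
\int_\R|M(N+\I\tau)|\,d\tau\le\Gamma(N)\lambda^{-N}e^{-cN}.
\]
By Mellin inversion, $|H(z)|\le z^{-N}\Gamma(N)\lambda^{-N}e^{-cN}$ for real $z>z_*$. With $K(z)=e^{\lambda z}H(z)$ and $z=Ny/\lambda$, this gives
\[
|K(Ny/\lambda)|\le\exp\big(N(y-1-\log y-c)\big).
\]
So $|K(Ny/\lambda)|\le e^{-cN}$ for $y$ in a fixed real segment around $1$.

By property (i), $|K(Ny/\lambda)|\le e^{o(N)}$ on every fixed compact subset of $\{y\ne0,\ |\arg y|\le\pi/4\}$. Apply the two-constants theorem in a truncated sector slit along the segment. For every fixed $C>1$ it gives
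\[
|K(Ny/\lambda)|\le e^{-cN},\qquad1\le|y|\le C,\ |\arg y|\le\pi/8,
\]
with $c$ depending on $C$. Since $|z_{j+1}|=O(|z_j|)$, we can fix $C$ so that, for all large $N$, one of the points $z_j$ of Definition~\ref{def:rate} is of the form $Ny/\lambda$ with $y$ in this region. This contradicts property (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} I.~N. Baker, \emph{Fractional iteration near a fixpoint of multiplier 1}, J. Austral. Math. Soc. \textbf{4} (1964), 143--148.

\bibitem{BE} O. Bouillot, J. \'Ecalle, \emph{Invariants of identity-tangent diffeomorphisms: explicit formulae and effective computation}, arXiv:1404.1042.

\bibitem{Ec} J. \'Ecalle, \emph{Les fonctions r\'esurgentes, Tome II}, Publ. Math. d'Orsay, 1981.

\bibitem{GK} S.~W. Graham, G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, London Math. Soc. Lecture Note Ser. 126, Cambridge Univ. Press, 1991.

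\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{KMRR} M. Klime\v s, P. Marde\v si\'c, G. Radunovi\'c, M. Resman, \emph{Reading analytic invariants of parabolic diffeomorphisms from their orbits}, arXiv:2112.14324.

\bibitem{LvF} M.~L. Lapidus, M. van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed., Springer, 2013.

\bibitem{LRZ} M.~L. Lapidus, G. Radunovi\'c, D. \v Zubrini\'c, \emph{Fractal Zeta Functions and Fractal Drums}, Springer, 2017.

\bibitem{Lo} M. Loday-Richaud, \emph{Divergent Series, Summability and Resurgence II}, Lecture Notes in Math. 2154, Springer, 2016.

\bibitem{Ma} B. Malgrange, \emph{Travaux d'\'Ecalle et de Martinet--Ramis sur les syst\`emes dynamiques}, S\'eminaire Bourbaki, exp. 582, Ast\'erisque \textbf{92--93} (1982), 59--73.

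\bibitem{MRR} P. Marde\v si\'c, G. Radunovi\'c, M. Resman, \emph{Fractal zeta functions of orbits of parabolic diffeomorphisms}, arXiv:2010.05955.

\bibitem{MV} H.~L. Montgomery, R.~C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Po} G. P\'olya, \emph{Untersuchungen \"uber L\"ucken und Singularit\"aten von Potenzreihen}, Math. Z. \textbf{29} (1929), 549--640.

\bibitem{Ra} C.~S. Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Internat. Math. Res. Notices (1998), no.~3, 161--172.

\bibitem{Re1} M. Resman, \emph{$\varepsilon$-neighborhoods of orbits and formal classification of parabolic diffeomorphisms}, arXiv:1207.2954.

\bibitem{Re2} M. Resman, \emph{$\varepsilon$-neighborhoods of orbits of parabolic diffeomorphisms and cohomological equations}, arXiv:1307.0780.

\bibitem{Sz} G. Szekeres, \emph{Fractional iteration of entire and rational functions}, J. Austral. Math. Soc. \textbf{4} (1964), 129--142.

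\bibitem{Vo} S.~M. Voronin, \emph{Analytic classification of germs of conformal mappings $(\C,0)\to(\C,0)$ with identity linear part}, Funct. Anal. Appl. \textbf{15} (1981), 1--13.

\bibitem{DK} J.~J. Duistermaat, W. van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. (N.S.) \textbf{9} (1998), 221--231.

\bibitem{PM} F. Pakovich, M. Muzychuk, \emph{Solution of the polynomial moment problem}, arXiv:0710.4085.

\bibitem{Pa} F. Pakovich, \emph{On rational functions orthogonal to all powers of a given rational function on a curve}, arXiv:0910.2105.

\end{thebibliography}

\section*{Acknowledgment of a method}

Section~\ref{sec:inf} turns a vanishing condition into a linear relation between inverse branches, and then uses the monodromy at infinity. This strategy comes from work on the polynomial and Laurent polynomial moment problems \cite{DK,PM,Pa}. The relations considered there involve neither translations of the variable nor a logarithmic term.

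\end{document}
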